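\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nsc}{|\nabla|^{s_c}}
\newcommand{\Hc}{\dot H_x^{s_c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Energy-supercritical NLS by induction on frequency]{The defocusing energy-supercritical NLS in four space dimensions: a short proof by induction on frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Murphy, and Zheng proved that for $1<s_c<3/2$, a uniform bound in the critical space $\dot H_x^{s_c}(\R^4)$ implies global existence and scattering for the defocusing nonlinear Schr\"odinger equation. We give a short, direct proof that needs no concentration compactness, no long-time Strichartz estimate, and no truncation of the Morawetz weight. The proof covers the whole range $1<s_c<2$ and bounds the scattering size by the exponential of a power of the critical norm.
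\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}(i\partial_t+\Delta)u=F(u):=|u|^pu,\\ u(0,x)=u_0(x),\end{cases}
\end{equation}
for a function $u:\R_t\times\R^4_x\to\C$. The rescaling
\begin{equation}\label{scale}
u(t,x)\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)
\end{equation}
maps solutions to solutions and preserves the norm of $\Hc(\R^4)$, where $s_c:=2-2/p$. We assume throughout that $p>2$, or equivalently $1<s_c<2$. The equation is then \emph{energy-supercritical}, and neither the mass nor the energy controls the critical norm.

We use the same notions of solution and scattering as \cite{MMZ}.

\begin{definition}[Solution]
Let $I$ be an interval. A \emph{solution} with \emph{lifespan} $I$ is a function $u$ that lies in $C_t\Hc\cap L_{t,x}^{3p}(J\times\R^4)$ for every compact $J\subset I$ and satisfies
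\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\quad\text{for all }t,t_0\in I.
\end{equation}
It has \emph{maximal lifespan} if it admits no proper extension, and it is \emph{global} if $I=\R$.
\end{definition}

\begin{definition}[Scattering size and scattering]
The \emph{scattering size} of a function $u$ on $I$ is $S_I(u):=\int_I\int_{\R^4}|u|^{3p}\,dx\,dt$. A global solution \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $\Hc$ both as $t\to\infty$ and as $t\to-\infty$.
\end{definition}

We will prove the following.

\begin{theorem}\label{main}
Let $1<s_c<2$, and let $u:I\times\R^4\to\C$ be a maximal-lifespan solution to \eqref{nls} that belongs to $L_t^\infty\Hc(I\times\R^4)$. Then $u$ is global and scatters. Moreover,
$$S_\R(u)\le\exp\Big[\big(2+\|u\|_{L_t^\infty\Hc}\big)^{C}\Big],$$
where $C$ depends only on $p$.
\end{theorem}

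For $1<s_c<3/2$, with an unspecified function of the critical norm on the right-hand side, this is the main theorem of Miao--Murphy--Zheng \cite{MMZ}. Our purpose is to simplify its proof. The wider range and the explicit bound require no additional work.

Results of this type grew out of the energy-critical theory. Bourgain \cite{Bo} introduced induction on energy to treat radial data. Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT08} and Ryckman--Vi\c{s}an \cite{RV} removed the radial assumption in dimensions three and four by localizing the interaction Morawetz inequality of \cite{CKSTT04} in frequency. Kenig--Merle \cite{KM06} developed the approach through minimal counterexamples, and in \cite{KM10} they showed, for the cubic equation on $\R^3$, that an assumed bound on the critical norm can replace a conservation law. Killip--Vi\c{s}an \cite{KVsuper} obtained energy-supercritical results in dimensions five and higher, and Murphy \cite{Mu} treated a range of inter-critical problems.

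In four dimensions, \cite{MMZ} was followed by the work of Dodson--Miao--Murphy--Zheng \cite{DMMZ} for $s_c=3/2$ and of Lu--Zheng \cite{LZ} for radial solutions with $s_c>3/2$. All three papers construct an almost periodic minimal counterexample and exclude it using long-time Strichartz estimates, a tool due to Dodson \cite{Dodson}, together with localized Morawetz inequalities. We know of no earlier treatment of non-radial solutions for $s_c>3/2$. Bulut \cite{Bulut} obtained quantitative bounds for radial solutions in three dimensions with $p=6$. The hypothesis of Theorem~\ref{main} cannot be dropped in general: a recent preprint of Buck--Carballeira--G\'omez-Serrano--Shi \cite{BCGS} constructs solutions to \eqref{nls} with $p=8$ that blow up in finite time.

The proof below deals directly with the given solution. It uses no profile decomposition, stability theory, minimal counterexample, long-time Strichartz estimate, or double Duhamel argument, and there is no division into blowup scenarios. The interaction Morawetz identity is applied with the weight $|x|$ and produces two error terms, both bounded by Cauchy--Schwarz and Hardy's inequality. We quote only the linear Strichartz estimates and standard inequalities of harmonic analysis.

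\subsection{Outline of the proof of Theorem~\ref{main}}
By the local theory (Lemma~\ref{local}), it is enough to bound the scattering size on compact intervals. Except in that lemma, $u$ will therefore denote a solution on a compact interval $I=[t_-,t_+]$ with
\begin{equation}\label{standing}
\|u\|_{L_t^\infty\Hc(I\times\R^4)}\le E,\qquad E\ge2.
\end{equation}
Writing $u_N$ for the Littlewood--Paley pieces of $u$, we set
$$\alpha:=\tfrac2p,\qquad A_N(t):=N^{-\alpha}\|u_N(t)\|_{L_x^\infty},\qquad \ell(t):=e^{i(t-t_-)\Delta}u(t_-).$$
The scale-invariant amplitude $A_N(t)$ measures concentration at frequency $N$. The central claim is that, where $\ell$ is small, concentration cannot occur at a given frequency unless it has recently occurred at a somewhat lower one.

\begin{definition}[Quiet solutions]\label{quiet}
Let $0<\eta<1\le L$ and $N_0\in2^{\mathbb Z}$. We say that $u$ is \emph{$(\eta,L)$-quiet below $N_0$ at time $t_0$} if $W:=[t_0-LN_0^{-2},t_0]$ is contained in $I$, if $S_W(\ell)\le L^{-3p-1}$, and if
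$$A_N(t)\le\eta\quad\text{for all }t\in W\text{ and }N_0/L\le N<N_0.$$
\end{definition}

\begin{theorem}[Propagation of smallness]\label{step}
There are constants $C_1,C$, depending only on $p$, with the following property. For each $0<\eta\le E^{-C_1}$ there exists $L=L(\eta,E)\le(E/\eta)^C$ such that if $u$ is $(\eta,L)$-quiet below $N_0$ at time $t_0$, then $A_{N_0}(t_0)\le\eta$.
\end{theorem}

To describe the proof, take $N_0=1$. In Section~\ref{S:decay} we show that a quiet solution is bounded in $L_x^{p+1}$ once its very low frequencies are removed. Up to small errors, the nonlinearity is then bounded in $L_x^1$, so the free wave $z$ launched from $u$ at a time $\sigma$ decays like $(t-\sigma)^{-1}$ in $L_x^\infty$. In Section~\ref{S:morawetz} we show that the mass and the Morawetz norm of $u-z$ are controlled by $\|z\|_{L_t^1L_x^\infty}$. On an interval of length $T$ this costs only $\log T$, and so the time average of the nonlinearity is bounded by a negative power of $T$. A well-chosen $\sigma$ then makes both $z$ and $u-z$ small at time $t_0$. This is carried out in Section~\ref{S:step}.

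In Section~\ref{S:bounds} we iterate Theorem~\ref{step}. The waiting times $LN^{-2}$ are summable, so smallness spreads from one band of frequencies to all higher frequencies. The pigeonhole principle supplies the initial band. It follows that only boundedly many frequencies ever concentrate, each for a bounded multiple of its natural time scale. The Strichartz inequality then bounds $S_I(u)$.

Several ingredients are adapted from earlier work. The additional decay argument is a finite-time version of an idea of Killip--Vi\c{s}an \cite[Section~6]{KVfoc}, which is also used in \cite{MMZ,Dodson4,SZ}. Morawetz estimates for a solution minus a free wave appear in the random data theory; see \cite{KMV} and, for the interaction version, \cite{SSW}. Su--Zhao \cite{SZ}, working with almost periodic solutions of the focusing quintic equation on $\R^3$, also control Morawetz errors through $L_x^\infty$ bounds derived from time averages of $\|F(u)\|_{L_x^1}$. Passing to intervals where $\ell$ is small and separating the distant past in the Duhamel formula go back to Bourgain \cite{Bo} and Tao \cite{TaoRad}. Tracking dyadic amplitudes in place of a compactness argument is in the spirit of \cite{TaoNS}, and frequency envelopes come from \cite{TaoWM}.

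\section{Notation and useful lemmas}
\subsection{Some notation}
Constants denoted $C,C_0,C_1,\dots$ depend only on $p$, and $C$ may change from line to line. To keep track of the dependence on $E$, we adopt the convention that
$$X\lesssim Y\quad\text{means}\quad X\le E^CY.$$
Since $E\ge2$, this also absorbs factors depending only on $p$. We abbreviate $\|f\|_{L_x^r(\R^4)}$ to $\|f\|_r$. The frequencies $K,M,N$ range over $2^{\mathbb Z}$. Note that
$$0<\alpha<1<s_c\quad\text{and}\quad s_c=2-\alpha=(p-1)\alpha.$$

\subsection{Basic harmonic analysis}
Fix a smooth radial function $0\le\varphi\le1$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and put $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. We write $f_N=P_Nf$, and similarly $f_{\le N}$ and $f_{>N}$.

We regard $\Hc$ as a subspace of $L_x^{2p}$. If $\|f\|_{\Hc}\le2E$, the Sobolev and Bernstein inequalities give
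\begin{equation}\label{basic}
\|f\|_{2p}+\|\nabla f\|_{\frac4{1+\alpha}}\lesssim1,\qquad\|f_{\le N}\|_\infty\lesssim N^\alpha,\qquad\|f_{>N}\|_2\lesssim N^{-s_c}.
\end{equation}
In particular $A_N(t)\lesssim1$. If also $\|g\|_{\Hc}\le2E$, the pointwise bound
\begin{equation}\label{pointwise}
|F(f)-F(g)|\le C(|f|^p+|g|^p)|f-g|
\end{equation}
implies
\begin{equation}\label{difference}
\|F(f)-F(g)\|_2\lesssim\|f-g\|_\infty.
\end{equation}

\begin{lemma}[Derivatives of the nonlinearity]\label{chain}
We have
$$\big\|\nsc F(f)\big\|_{3/2}\le C\|f\|_{3p}^p\big\|\nsc f\big\|_3.$$
\end{lemma}
\begin{proof}
Let $\nu=s_c-1\in(0,1)$. The product and chain rules of \cite{CW} state that
\begin{align*}
\||\nabla|^\nu(gh)\|_r&\le C\|g\|_{r_1}\||\nabla|^\nu h\|_{r_2}+C\||\nabla|^\nu g\|_{r_3}\|h\|_{r_4},\\
\||\nabla|^\nu G(f)\|_r&\le C\big\||f|^{p-1}\big\|_{r_1}\||\nabla|^\nu f\|_{r_2}\quad\text{for }G\in\{F_z,F_{\bar z}\},
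\end{align*}
when all exponents lie in $(1,\infty)$ and $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$. For $0<s<s_c$, define $r(s)$ by $\frac1{r(s)}=\frac{1-s/s_c}{3p}+\frac{s/s_c}3$. Applying these rules to $\nabla F(f)=F_z(f)\nabla f+F_{\bar z}(f)\nabla\bar f$ yields
$$\big\|\nsc F(f)\big\|_{3/2}\le C\|f\|_{3p}^p\big\|\nsc f\big\|_3+C\|f\|_{3p}^{p-1}\||\nabla|^\nu f\|_{r(\nu)}\|\nabla f\|_{r(1)}.$$
Now use the Gagliardo--Nirenberg inequality $\||\nabla|^sf\|_{r(s)}\le C\|f\|_{3p}^{1-s/s_c}\|\nsc f\|_3^{s/s_c}$ with $s=\nu$ and $s=1$.
\end{proof}

The next lemma is a variant of the refined Sobolev inequality of \cite{GMO}, proved by Hedberg's method \cite{Hed}.

\begin{lemma}[Refined Sobolev inequality]\label{refined}
Let $f\in\Hc$ and $\eta>0$. Let $H$ be the sum of $|f_N|$ over those $N$ for which $\|f_N\|_\infty>\eta N^\alpha$. Then
$$\|f\|_{3p}^{3p}\le C\|H\|_{3p}^{3p}+C\eta^{3p-3}\big\|\nsc f\big\|_3^3.$$
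\end{lemma}
\begin{proof}
Let $g$ be the Hardy--Littlewood maximal function of $\nsc f$. Then $|f_N|\le CN^{-s_c}g$, and hence
$$|f|\le H+\sum_N\min\{\eta N^\alpha,CN^{-s_c}g\}\le H+C\eta^{1-1/p}g^{1/p}.$$
The claim follows from the maximal inequality in $L^3$.
\end{proof}

\subsection{Strichartz estimates}
For $1\le r\le2$, the dispersive estimate $\|e^{it\Delta}g\|_{r'}\le C|t|^{2-4/r}\|g\|_r$ and Bernstein's inequality give
\begin{equation}\label{disp}
\|e^{it\Delta}P_{\le N}g\|_\infty+\|e^{it\Delta}P_Ng\|_\infty\le CN^{4/r}(1+N^2|t|)^{2-4/r}\|g\|_r.
\end{equation}

\begin{proposition}[Strichartz; see \cite{KT}]\label{strichartz}
If $(i\partial_t+\Delta)v=G$ on $J\times\R^4$ and $t_0\in J$, then
\begin{align*}
\|v\|_{L_{t,x}^3}&\le C\|v(t_0)\|_2+C\min\big\{\|G\|_{L_t^1L_x^2},\|G\|_{L_{t,x}^{3/2}}\big\},\\
\|v\|_{C_t\Hc}+\|v\|_{L_{t,x}^{3p}}+\big\|\nsc v\big\|_{L_{t,x}^3}&\le C\|v(t_0)\|_{\Hc}+C\big\|\nsc G\big\|_{L_{t,x}^{3/2}}.
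\end{align*}
\end{proposition}

We will use the smallness of $\ell$ in the following pointwise form.

\begin{lemma}[Small free waves]\label{free}
Let $W$ be a compact interval with $S_W(\ell)\le L^{-3p-1}$. If $t\in W$ and $N^2|W|\ge1$, then $\|\ell_{\le N}(t)\|_\infty+\|\ell_N(t)\|_\infty\lesssim L^{-1}N^\alpha$.
\end{lemma}
\begin{proof}
Let $g(t)=N^{-\alpha}(\|\ell_{\le N}(t)\|_\infty+\|\ell_N(t)\|_\infty)$. By \eqref{basic} and $\partial_t\ell=i\Delta\ell$, we have $g\lesssim1$, and $g$ has Lipschitz constant $\lesssim N^2$. Thus $g\ge g(t)/2$ on a subinterval of $W$ of length $\gtrsim g(t)N^{-2}$. Bernstein's inequality gives $N^2g^{3p}\le C\|\ell\|_{3p}^{3p}$. Integrating over the subinterval, we obtain $g(t)^{3p+1}\lesssim S_W(\ell)$.
\end{proof}

\subsection{Local theory}
Since $p>2$, H\"older's inequality gives
\begin{equation}\label{FL2}
\|F(f)\|_2\le\|f\|_{2p}^{p-2}\|f\|_{3p}^3.
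\end{equation}
So every solution satisfies $F(u)\in L_t^1L_x^2$ on compact intervals. This lets us run the contraction argument of Cazenave--Weissler \cite{CaW} directly in the homogeneous space.

\begin{lemma}[Local theory]\label{local}
Every solution $u$ satisfies $\nsc u\in L_{t,x}^3$ on compact subintervals of its lifespan. A maximal-lifespan solution that is bounded in $\Hc$ and has finite scattering size is global and scatters.
\end{lemma}
\begin{proof}
Given $f\in\Hc$ and $t_0\in\R$, let $v_0=e^{i(t-t_0)\Delta}f$. Write $\|v\|_X=\|v\|_{L_{t,x}^{3p}}+\|\nsc v\|_{L_{t,x}^3}$, and work on a compact neighborhood of $t_0$ on which $\|v_0\|_X\le\delta$. The set
$$\{v:\|v\|_X\le2\delta,\ v-v_0\in L_{t,x}^3\}$$
is complete for the $L_{t,x}^3$ distance. For $v,\tilde v$ in this set, Lemma~\ref{chain} and \eqref{pointwise} give
$$\big\|\nsc F(v)\big\|_{L_{t,x}^{3/2}}\le C\delta^{p+1},\qquad\|F(v)-F(\tilde v)\|_{L_{t,x}^{3/2}}\le C\delta^p\|v-\tilde v\|_{L_{t,x}^3}.$$
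Also $F(v_0)\in L_t^1L_x^2$ by \eqref{FL2}. By Proposition~\ref{strichartz}, the Duhamel map is a contraction of this set when $\delta$ is small, and its fixed point is a solution with data $f$.

Two solutions with the same data differ locally by an element of $L_{t,x}^3$, again by \eqref{FL2}. The difference estimate above, applied on short intervals, shows that they coincide. Hence any solution agrees near each time with such a fixed point, which proves the first claim.

For the second claim, divide the lifespan into finitely many intervals of small scattering size. Proposition~\ref{strichartz} and Lemma~\ref{chain} show that $\nsc u\in L_{t,x}^3$, and so $\nsc F(u)\in L_{t,x}^{3/2}$, on the whole lifespan. Therefore $e^{-it\Delta}u(t)$ converges in $\Hc$ at both endpoints. At a finite endpoint, local existence would extend the solution.
\end{proof}

\section{Additional decay}\label{S:decay}
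In this section we show that a quiet solution, with its very low frequencies removed, has better spatial integrability than Sobolev embedding provides.

\begin{proposition}[Additional decay]\label{decay}
There are constants $C_1$, $C_2\ge2$, and $r_0\in(2,p+1)$, depending only on $p$, such that the following holds. Let $\eta\le E^{-C_1}$, let $\mu\le1$ be dyadic, and let $L\ge2\mu^{-C_2}$. If $u$ is $(\eta,L)$-quiet below $1$ at time $0$, then
$$\|u_{>\mu}(t)\|_r\lesssim1\quad\text{for }-\mu^{-2}\le t\le0\text{ and }r_0\le r\le2p.$$
\end{proposition}

Fix $\gamma=\gamma(p)>0$ with $2p\gamma<\min\{\alpha,1-\alpha\}$, and set
$$\beta:=\alpha-p\gamma>\tfrac\alpha2,\qquad\theta:=1-2p\gamma>\alpha,\qquad\omega(\lambda):=\min\{\lambda^\gamma,\lambda^{-1+p\gamma}\}.$$
The proposition rests on the following estimate, which uses only \eqref{standing}. What matters is that the time decay is integrable and that the power $p-1$ exceeds one.

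\begin{lemma}[Dispersion of the nonlinearity]\label{kernel}
For $s\in I$ and $\tau\ge0$,
$$N^{-\alpha}\big\|e^{i\tau\Delta}P_NF(u(s))\big\|_\infty\lesssim\frac{N^2}{(1+N^2\tau)^{1+\beta}}\sum_K\omega\big(\tfrac KN\big)A_K(s)^{p-1}.$$
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{decay}]
Let $\kappa=\gamma/4$. For $t\in[t_-,0]$ we compare $A_N(t)$ with a barrier, setting
$$\phi_N(t):=N^\theta+\Big(\frac{N^{-2}+|t|}L\Big)^\kappa,\qquad X:=\sup_N\sup_{t_-\le t\le0}\frac{A_N(t)}{\phi_N(t)}.$$
As $\phi_N\ge L^{-\kappa}$, the quantity $X$ is finite. We claim that $X\lesssim1$.

If $\phi_N(t)\ge1$, then $A_N(t)\lesssim1\le\phi_N(t)$. If $\phi_N(t)<1$, then $L^{-1/2}<N<1$ and $|t|<L$, so $A_N(t)\le\eta$ by hypothesis. In either case,
\begin{equation}\label{superlinear}
A_N(t)^{p-1}\lesssim(1+\eta^{p-2}X)\,\phi_N(t).
\end{equation}
For $\tau\ge0$ and $t\le0$, the barrier satisfies
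\begin{equation}\label{slow}
\phi_K(t-\tau)\le\max\big\{(\tfrac KN)^\theta,(\tfrac NK)^{2\kappa}\big\}(1+N^2\tau)^\kappa\,\phi_N(t).
\end{equation}

Suppose that $\phi_N(t)<1$. Lemma~\ref{free} gives $N^{-\alpha}\|\ell_N(t)\|_\infty\lesssim L^{-1}\le\phi_N(t)$. Using \eqref{duhamel} with $t_0=t_-$, Lemma~\ref{kernel}, and \eqref{superlinear}, we find
\begin{align*}
A_N(t)&\lesssim\phi_N(t)+(1+\eta^{p-2}X)\int_0^\infty\frac{N^2}{(1+N^2\tau)^{1+\beta}}\sum_K\omega\big(\tfrac KN\big)\phi_K(t-\tau)\,d\tau\\
&\lesssim(1+\eta^{p-2}X)\,\phi_N(t).
\end{align*}
In the last step we used \eqref{slow}. The sum converges because $2\kappa<\gamma$ and $\theta<1-p\gamma$, and the integral converges because $\kappa<\beta$. We conclude that $X\le E^C(1+\eta^{p-2}X)$. If $C_1$ is large, then $E^C\eta^{p-2}\le\frac12$, and the claim follows.

Now take $C_2=2+1/\kappa$. For $\mu\le N\le1$ and $-\mu^{-2}\le t\le0$, we have $\phi_N(t)\le N^\theta+\mu\le2N^\theta$. Hence, for $r>2$,
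$$\|u_N(t)\|_r^r\le\|u_N(t)\|_\infty^{r-2}\|u_N(t)\|_2^2\lesssim N^{(\theta+\alpha)(r-2)-2s_c}.$$
At $r=p+1$ the exponent equals $(\theta-\alpha)(p-1)>0$, so it is also positive at some $r_0\in(2,p+1)$. We may thus sum the $L_x^{r_0}$ norms over $\mu<N\le1$. Since $u_{>1}$ is bounded in $L_x^2\cap L_x^{2p}$, this gives $\|u_{>\mu}(t)\|_{r_0}\lesssim1$. Interpolation with $L_x^{2p}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
We suppress the time $s$. Define $q>2p$ and $r\in(1,\frac43)$ by
$$\tfrac4q=\alpha-\gamma,\qquad\tfrac4r=\tfrac{4p}q+(1+\alpha)=3+\beta.$$
By \eqref{basic} and $s_c=(p-1)\alpha$, we have $\|u_K\|_{2p}^p\le\|u_K\|_\infty^{p-1}\|u_K\|_2\lesssim A_K^{p-1}$. The inequalities of Bernstein and H\"older then give
\begin{equation}\label{lowq}
\|u_{\le M}\|_q^p\lesssim\Big(\sum_{K\le M}K^\gamma\|u_K\|_{2p}\Big)^p\lesssim M^{p\gamma}\sum_{K\le M}\big(\tfrac KM\big)^\gamma A_K^{p-1}.
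\end{equation}
Next we expand
$$F(u)=F(u_{\le N})+\sum_{M>N}\big[F(u_{\le M})-F(u_{\le M/2})\big],$$
with convergence in $L_x^{2p/(p+1)}$. By Bernstein, H\"older, and \eqref{pointwise},
\begin{align*}
\|P_NF(u_{\le N})\|_r\lesssim N^{-1}\|\nabla F(u_{\le N})\|_r&\lesssim N^{-1}\|u_{\le N}\|_q^p\,\|\nabla u\|_{\frac4{1+\alpha}},\\
\|F(u_{\le M})-F(u_{\le M/2})\|_r&\lesssim M^{-1}\big(\|u_{\le M}\|_q^p+\|u_{\le M/2}\|_q^p\big)\|\nabla u\|_{\frac4{1+\alpha}}.
\end{align*}
Using \eqref{basic} and \eqref{lowq}, and summing first over $M\ge\max\{N,K\}$, we obtain
$$\|P_NF(u)\|_r\lesssim\sum_{M\ge N}M^{-1}\|u_{\le M}\|_q^p\lesssim N^{-1+p\gamma}\sum_K\omega\big(\tfrac KN\big)A_K^{p-1}.$$
Finally, write $P_N=P_{\le2N}P_N$ and apply \eqref{disp}. This contributes the factor $N^{3+\beta}(1+N^2\tau)^{-1-\beta}$, and $\beta+p\gamma=\alpha$.
\end{proof}

Lemma~\ref{kernel} also shows that the distant past contributes little to the Duhamel formula.

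\begin{corollary}[The distant past]\label{past}
For $\sigma\in I$ and $t>\sigma$,
$$\big\|e^{i(t-\sigma)\Delta}u(\sigma)-\ell(t)\big\|_\infty\lesssim(t-\sigma)^{-1/p}.$$
\end{corollary}
\begin{proof}
The function in question is $g=-i\int_{t_-}^\sigma e^{i(t-s)\Delta}F(u(s))\,ds$, and $\|g\|_{\Hc}\le2E$. By \eqref{basic} and Lemma~\ref{kernel},
$$\|g_N\|_\infty\lesssim N^\alpha\min\big\{1,[N^2(t-\sigma)]^{-\beta}\big\}.$$
Since $2\beta>\alpha$, the sum over $N$ is $\lesssim(t-\sigma)^{-\alpha/2}$.
\end{proof}

\section{The interaction Morawetz inequality}\label{S:morawetz}
The solution $u$ need not have finite mass. We remove its low frequencies at a single time and let them evolve freely. The remainder has finite mass, and its forcing term is $F(u)$ itself, with no frequency projection.

\begin{proposition}[Mass and Morawetz bounds]\label{remainder}
There is a finite exponent $k=k(p)>4$ such that the following holds. Let $J\subset I$ be a compact interval, $\sigma\in J$, and $N\in2^{\mathbb Z}$. Set
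$$z(t):=e^{i(t-\sigma)\Delta}u_{\le N}(\sigma),\qquad w:=u-z,\qquad D:=\|u_{>N}(\sigma)\|_2+\int_J\|z(t)\|_\infty\,dt.$$
Then
\begin{align}
\|w\|_{L_t^\infty L_x^2(J\times\R^4)}&\lesssim D,\label{mass}\\
\|w\|_{L_t^kL_x^4(J\times\R^4)}&\lesssim1+D.\label{morawetz}
\end{align}
\end{proposition}

We need the forced version of the interaction Morawetz inequality of \cite{CKSTT04,RV}. Let $a(x)=|x|$. Given $w$, write $\rho=|w|^2$ and $j=\Im(\bar w\nabla w)$, and set
$$Q(t):=\iint\frac{\rho(t,x)\rho(t,y)}{|x-y|^3}\,dx\,dy.$$
For a function $G$, define
\begin{align*}
\mathcal E(G):={}&2\iint\Im(G\bar w)(y)\,\nabla a(x-y)\cdot j(x)\,dx\,dy\\
&+\iint\rho(y)\Re\Big[\bar G(x)\big(2\nabla a(x-y)\cdot\nabla w(x)+\Delta a(x-y)w(x)\big)\Big]\,dx\,dy.
\end{align*}
Since $|\nabla a|=1$ and $\Delta a=3/|x|$, Cauchy--Schwarz and Hardy's inequality give
\begin{equation}\label{errors}
|\mathcal E(G)|\le C\|G\|_2\|w\|_2^2\|\nabla w\|_2.
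\end{equation}

\begin{lemma}[Forced Morawetz inequality]\label{forced}
If $w\in C_tH_x^1$ solves $(i\partial_t+\Delta)w=G\in L_t^1L_x^2$ on a compact interval $J$, then
$$\int_J\big[\tfrac32Q+\mathcal E(G)\big]\,dt\le2\sup_J\|w\|_2^3\|\nabla w\|_2.$$
\end{lemma}

We recall the proof of the lemma at the end of this section.

\begin{proof}[Proof of Proposition~\ref{remainder}]
We have $w(\sigma)=u_{>N}(\sigma)\in L_x^2$ and
$$(i\partial_t+\Delta)w=F(u)=F(w)+e,\qquad\text{where}\quad\|e(t)\|_2\lesssim\|z(t)\|_\infty$$
by \eqref{difference}. By \eqref{FL2}, $F(u)\in L_t^1L_x^2$, so $e^{-it\Delta}w(t)$ is absolutely continuous in $L_x^2$. As $F(w)\bar w$ is real,
$$\big|\partial_t\|w\|_2^2\big|=2\Big|\Im\int e\,\bar w\,dx\Big|\lesssim\|z\|_\infty\|w\|_2.$$
This proves \eqref{mass}. Since $s_c>1$ and $\|w\|_{C_t\Hc}\le2E$, it also follows that $w\in C_tH_x^1$, with norm $\lesssim1+D$.

For almost every $t$ we have $F(w)\in L_x^2$, and thus $|w|^{p+2}\in W_x^{1,1}$. Using $\Re(\overline{F(w)}\nabla w)=\frac1{p+2}\nabla|w|^{p+2}$ and integrating by parts, we find
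$$\mathcal E(F(w))=\tfrac p{p+2}\iint\rho(y)\Delta a(x-y)|w(x)|^{p+2}\,dx\,dy\ge0.$$
This is the only use of the defocusing sign in the paper. Lemma~\ref{forced} and \eqref{errors} now yield
\begin{equation}\label{Qbound}
\int_JQ\,dt\lesssim(1+D)^4+(1+D)^3\|e\|_{L_t^1L_x^2}\lesssim(1+D)^4.
\end{equation}

It remains to bound $\|w\|_4$ in terms of $Q$. By Plancherel, $Q$ is a constant multiple of $\|\rho\|_{\dot H^{-1/2}}^2$. By Sobolev embedding and \eqref{basic},
$$\|\rho\|_{\dot H^{1-\alpha}}\le C\|\nabla\rho\|_{\frac4{2+\alpha}}\le C\|w\|_4\|\nabla w\|_{\frac4{1+\alpha}}\lesssim\|w\|_4.$$
Define $\vartheta\in(0,1)$ by $\vartheta/2=(1-\vartheta)(1-\alpha)$. Interpolation gives
$$\|w\|_4^2=\|\rho\|_2\lesssim Q^{\vartheta/2}\|w\|_4^{1-\vartheta}.$$
Thus $\|w\|_4^k\lesssim Q$ with $k=2+2/\vartheta>4$, and \eqref{morawetz} follows from \eqref{Qbound}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{forced}]
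It suffices to treat $(P_{\le M}w,P_{\le M}G)$. Indeed, these pairs converge to $(w,G)$ in $C_tH_x^1\times L_t^1L_x^2$ as $M\to\infty$. The term $\int\mathcal E\,dt$ passes to the limit by the estimates that gave \eqref{errors}, and Fatou's lemma handles $Q$.

For such regular functions, with repeated indices summed,
\begin{align*}
\partial_t\rho&=-2\partial_mj_m+2\Im(G\bar w),\\
\partial_tj_m&=\tfrac12\partial_m\Delta\rho-2\partial_n\Re(\partial_m\bar w\,\partial_nw)+\Re(\bar G\,\partial_mw-\bar w\,\partial_mG).
\end{align*}
Let $\mathbf M(t)=\iint\rho(y)\nabla a(x-y)\cdot j(x)\,dx\,dy$, so that $|\mathbf M|\le\|w\|_2^3\|\nabla w\|_2$. Integrating by parts and using $-\Delta\Delta a=3|x|^{-3}$, we obtain
\begin{align*}
\partial_t\mathbf M={}&\tfrac32Q+\mathcal E(G)\\
&+2\iint\partial_m\partial_na(x-y)\big[\rho(y)\Re(\partial_m\bar w\,\partial_nw)(x)-j_m(y)j_n(x)\big]\,dx\,dy.
\end{align*}
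The Hessian of $a$ is even and positive semi-definite, and for every $\xi\in\R^4$,
$$|\xi\cdot j(y)|\,|\xi\cdot j(x)|\le\tfrac12\rho(y)|\xi\cdot\nabla w(x)|^2+\tfrac12\rho(x)|\xi\cdot\nabla w(y)|^2.$$
Symmetrizing in $x$ and $y$ therefore shows that the last integral is nonnegative. Integration over $J$ gives the lemma.
\end{proof}

\section{Propagation of smallness}\label{S:step}
In this section we prove Theorem~\ref{step}. By time translation and \eqref{scale}, we may assume that $t_0=0$ and $N_0=1$. Take $C_1$, $C_2$, and $r_0$ from Proposition~\ref{decay}. Let $T\ge4$ be a dyadic number, to be chosen at the end. Fix an integer $m=m(p)$ with $m\alpha\ge2p+4$, and set
$$\mu:=T^{-m},\qquad L:=2\mu^{-C_2}.$$
Note that $4T\le T^{2p}\le\mu^{-2}\le L$. Assume that $u$ is $(\eta,L)$-quiet below $1$ at time $0$. With $v:=u_{>\mu}$, Proposition~\ref{decay} gives
\begin{equation}\label{hbounded}
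h(t):=\|F(v(t))\|_1=\|v(t)\|_{p+1}^{p+1}\lesssim1\quad\text{for }-T^{2p}\le t\le0.
\end{equation}

For $\sigma\in[-2T,0]$, let $z^\sigma$, $w^\sigma$, and $D(\sigma)$ be the objects in Proposition~\ref{remainder} with $N=T$ and $J=[\sigma,0]$. Thus $z^\sigma(t)=e^{i(t-\sigma)\Delta}u_{\le T}(\sigma)$.

\begin{lemma}[Decay of the free waves]\label{zdecay}
For $-2T\le\sigma\le t\le0$,
\begin{align}
\|z^\sigma(t)\|_\infty&\lesssim T^{-2}+\int_{-T^{2p}}^\sigma\frac{h(s)}{(T^{-2}+t-s)^2}\,ds,\label{zbound}\\
D(\sigma)&\lesssim\frac{1+|\sigma|}T+\int_0^T\frac{h(\sigma-\tau)}{T^{-2}+\tau}\,d\tau.\label{Dbound}
\end{align}
\end{lemma}

Assuming the lemma for the moment, we apply it twice: once to show that $h$ is small on average, and once to exploit this smallness.

\begin{proof}[Proof of Theorem~\ref{step}]
First take $\sigma=-2T$. By \eqref{hbounded} and \eqref{Dbound}, $D(\sigma)\lesssim\log T$. Hence \eqref{morawetz} gives
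\begin{equation}\label{logs}
\|w^\sigma\|_{L_t^kL_x^4}+\|z^\sigma\|_{L_t^1L_x^\infty}\lesssim\log T\quad\text{on }[-2T,0]\times\R^4.
\end{equation}
Choose $\eps=\eps(p)\in(0,1)$ so small that $r_1:=p+1-\eps$ and $r_2:=r_1/(1-\frac\eps4)$ both lie in $[r_0,2p]$. Since $v=w^\sigma+z^\sigma-u_{\le\mu}$, H\"older's inequality and Proposition~\ref{decay} give
$$h\le\|v\|_{r_2}^{r_1}\|w^\sigma\|_4^\eps+\|v\|_{r_1}^{r_1}\|z^\sigma-u_{\le\mu}\|_\infty^\eps\lesssim\big(\|w^\sigma\|_4+\|z^\sigma\|_\infty+\mu^\alpha\big)^\eps.$$
By Jensen's inequality, H\"older's inequality in time, and \eqref{logs},
\begin{equation}\label{haverage}
\frac1{2T}\int_{-2T}^0h(t)\,dt\lesssim\big(T^{-1/k}\log T\big)^\eps\lesssim T^{-2\delta},\qquad\delta:=\frac\eps{3k}.
\end{equation}

Next we average \eqref{Dbound} over $\sigma\in\Sigma:=[-T^{1-\delta},-\frac12T^{1-\delta}]$. For such $\sigma$ and $0\le\tau\le T$, the time $\sigma-\tau$ lies in $[-2T,0]$. So \eqref{haverage} implies
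$$\frac1{|\Sigma|}\int_\Sigma D(\sigma)\,d\sigma\lesssim T^{-\delta}+\frac{\log T}{T^{1-\delta}}\int_{-2T}^0h(t)\,dt\lesssim T^{-\delta}\log T.$$
Pick $\sigma\in\Sigma$ with $D(\sigma)\lesssim T^{-\delta}\log T$. By \eqref{mass}, $\|w^\sigma(0)\|_2\lesssim T^{-\delta}\log T$. By \eqref{hbounded} and \eqref{zbound}, $\|z^\sigma(0)\|_\infty\lesssim T^{-2}+|\sigma|^{-1}\lesssim T^{\delta-1}$. Bernstein's inequality now gives
$$A_1(0)\le C\|w^\sigma(0)\|_2+C\|z^\sigma(0)\|_\infty\le E^CT^{-\delta/2},$$
with $C$ independent of $T$. Let $T\ge4$ be the smallest dyadic number for which the right-hand side is at most $\eta$. Then $A_1(0)\le\eta$, and $L=2T^{mC_2}$ is bounded by a power of $E/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zdecay}]
Let $\sigma_0=-T^{2p}$. By \eqref{duhamel},
\begin{align*}
z^\sigma(t)={}&\ell_{\le T}(t)+P_{\le T}\big[e^{i(t-\sigma_0)\Delta}u(\sigma_0)-\ell(t)\big]\\
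&-i\int_{\sigma_0}^\sigma e^{i(t-s)\Delta}P_{\le T}\big[F(u)-F(v)\big](s)\,ds-i\int_{\sigma_0}^\sigma e^{i(t-s)\Delta}P_{\le T}F(v(s))\,ds.
\end{align*}
We estimate the four terms in $L_x^\infty$. By Lemma~\ref{free}, the first is $\lesssim L^{-1}T^\alpha\le T^{-2}$. By Corollary~\ref{past} and $t-\sigma_0\ge\frac12T^{2p}$, the second is $\lesssim T^{-2}$. For the third, \eqref{difference} gives $\|F(u)-F(v)\|_2\lesssim\mu^\alpha$, so \eqref{disp} with $r=2$ yields the bound $T^{2p}T^2\mu^\alpha\le T^{-2}$. For the fourth, \eqref{disp} with $r=1$ yields the integral in \eqref{zbound}.

To obtain \eqref{Dbound}, note that $\|u_{>T}(\sigma)\|_2\lesssim T^{-1}$, and integrate \eqref{zbound} over $t\in[\sigma,0]$. By \eqref{hbounded}, the term $T^{-2}$ and the region $s<\sigma-T$ together contribute $\lesssim|\sigma|/T$. For $s=\sigma-\tau$ with $0\le\tau\le T$, we use $\int_\sigma^\infty(T^{-2}+t-s)^{-2}\,dt=(T^{-2}+\tau)^{-1}$.
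\end{proof}

\section{Spacetime bounds}\label{S:bounds}
In this section we prove the following estimate. Applied on every compact subinterval of the lifespan and combined with Lemma~\ref{local}, it gives Theorem~\ref{main}.

\begin{theorem}[Spacetime bounds]\label{bounds}
Under the assumption \eqref{standing}, $S_I(u)\le\exp(E^C)$.
\end{theorem}

We begin by fixing the parameters. For $\eta>0$ and an interval $J\subset I$, let
$$H(t,x):=\sum_{N:\,A_N(t)>\eta}|u_N(t,x)|,\qquad Y(J):=\big\|\nsc u\big\|_{L_{t,x}^3(J\times\R^4)}.$$
By Lemma~\ref{local}, $Y(J)$ is finite. Lemma~\ref{refined} gives
\begin{equation}\label{SY}
S_J(u)^{1/3}\le C\big[S_J(H)^{1/3}+\eta^{p-1}Y(J)\big].
\end{equation}
Hence, by Proposition~\ref{strichartz} and Lemma~\ref{chain},
\begin{equation}\label{boot}
Y(J)\le C_0E+C_0\big[S_J(H)^{1/3}+\eta^{p-1}Y(J)\big]Y(J)
\end{equation}
for some $C_0\ge1$ independent of $\eta$. We now fix $\eta=E^{-C_3}$, with $C_3\ge C_1$ so large that $16C_0^2E\eta^{p-1}\le1$, and take $L$ from Theorem~\ref{step}. From here on, $\eta^{-1}\lesssim1$ and $L\lesssim1$.

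Two lemmas will control $H$. The first involves the frequency envelope
$$c_N(\sigma):=\sum_K\min\big\{\tfrac KN,\tfrac NK\big\}^\alpha K^{s_c}\|u_K(\sigma)\|_2.$$
From Young's inequality and the definition, respectively,
\begin{equation}\label{envelope}
\sum_Nc_N(\sigma)^2\lesssim1,\qquad c_N(\sigma)\le\big(\tfrac{N_0}N\big)^\alpha c_{N_0}(\sigma)\quad\text{for }N\le N_0.
\end{equation}

\begin{lemma}[Control by the envelope]\label{persist}
For all $t,\sigma\in I$ and all $N$,
$$A_N(t)\lesssim\big(1+N^2|t-\sigma|\big)c_N(\sigma).$$
\end{lemma}

\begin{lemma}[No late concentration]\label{late}
There exists $1\le\Lambda\le\exp(E^C)$ with the following property. If $J=[b,b']\subset I$ and $S_J(\ell)\le L^{-3p-1}$, then
$$A_N(t)\le\eta\quad\text{whenever }t\in J\text{ and }N^2(t-b)\ge\Lambda.$$
\end{lemma}

Before proving the lemmas, we show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{bounds}]
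By Proposition~\ref{strichartz}, $S_I(\ell)\lesssim1$. We may therefore divide $I$ into $\lesssim1$ intervals $J=[b,b']$ with $S_J(\ell)\le L^{-3p-1}$. Fix one of them, and let $\mathcal B$ be the set of $N$ such that $A_N(t)>\eta$ for some $t\in J$.

If $t\in J$ and $A_N(t)>\eta$, then $t-b<\Lambda N^{-2}$ by Lemma~\ref{late}, and so $c_N(b)\gtrsim\Lambda^{-1}$ by Lemma~\ref{persist}. Thus \eqref{envelope} gives $\#\mathcal B\lesssim\Lambda^2$. Each $N\in\mathcal B$ contributes to $H$ on $J$ for a time at most $\Lambda N^{-2}$, and
$$\|u_N(t)\|_{3p}^{3p}\le\|u_N(t)\|_\infty^p\|u_N(t)\|_{2p}^{2p}\lesssim N^2.$$
The triangle inequality gives $\|H\|_{L_{t,x}^{3p}(J\times\R^4)}\lesssim\Lambda^3$. Summing over the intervals $J$, we obtain $S_I(H)\lesssim\Lambda^{9p}$.

Now divide $I$ afresh into $\lesssim\Lambda^{9p}$ intervals $J$ with $S_J(H)^{1/3}\le(4C_0)^{-1}$. On any subinterval of such a $J$, \eqref{boot} and the choice of $\eta$ show that $Y\le4C_0E$ implies $Y\le2C_0E$. By continuity in the endpoint, $Y(J)\le2C_0E$, and then $S_J(u)\le C$ by \eqref{SY}. Therefore $S_I(u)\lesssim\Lambda^{9p}$, which proves the theorem.
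\end{proof}

\begin{proof}[Proof of Lemma~\ref{persist}]
Let $z$ and $w$ be as in Proposition~\ref{remainder}, with $J$ the interval between $\sigma$ and $t$. Bernstein's inequality and $s_c>\alpha$ give
$$\|z\|_{L_{t,x}^\infty}\le C\sum_{K\le N}K^2\|u_K(\sigma)\|_2\le CN^\alpha c_N(\sigma),\qquad\|u_{>N}(\sigma)\|_2\le N^{-s_c}c_N(\sigma).$$
By \eqref{mass}, $\|w(t)\|_2\lesssim N^{-s_c}(1+N^2|t-\sigma|)c_N(\sigma)$. The lemma follows, since
\[A_N(t)\le CN^{-\alpha}\|z(t)\|_\infty+CN^{s_c}\|w(t)\|_2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{late}]
Fix $t_0\in J$ with $t_0>b$. Consider frequencies $N_0$ with $N_0^2(t_0-b)\ge2L$, so that $\tau_0:=t_0-2LN_0^{-2}$ belongs to $J$. By Lemma~\ref{persist} with $\sigma=t_0$, \eqref{envelope}, and $L\lesssim1$,
\begin{equation}\label{start}
A_N(t)\le E^Cc_{N_0}(t_0)\quad\text{for }t\in[\tau_0,t_0]\text{ and }N_0/L\le N<N_0.
\end{equation}
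By \eqref{envelope}, the right-hand side exceeds $\eta$ for at most $n$ values of $N_0$, where $n\lesssim1$ is an integer depending only on $E$ and $p$. Set $\Lambda:=4^{n+1}\cdot2L\le\exp(E^C)$. There are $n+1$ dyadic numbers $N_0$ with
$$2L\le N_0^2(t_0-b)<\Lambda,$$
so we may fix one for which the right-hand side of \eqref{start} is at most $\eta$.

Let $N_i=2^iN_0$ and $\tau_{i+1}=\tau_i+LN_i^{-2}$ for $i\ge0$. Then $\tau_i<\tau_0+\frac43LN_0^{-2}<t_0$. We claim that for every $i\ge0$,
\begin{equation}\label{induction}
A_N(t)\le\eta\quad\text{for }t\in[\tau_i,t_0]\text{ and }N_0/L\le N<N_i.
\end{equation}
The case $i=0$ is \eqref{start}. Suppose that \eqref{induction} holds for some $i$, and let $t\in[\tau_{i+1},t_0]$. Then $[t-LN_i^{-2},t]\subset[\tau_i,t_0]\subset J$, so $u$ is $(\eta,L)$-quiet below $N_i$ at time $t$. Theorem~\ref{step} gives $A_{N_i}(t)\le\eta$, which establishes \eqref{induction} for $i+1$.

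It follows that $A_N(t_0)\le\eta$ for all $N\ge N_0$. This includes every $N$ with $N^2(t_0-b)\ge\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}. J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano, and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}. Preprint, arXiv:2609.23685.

\bibitem{Bulut} A. Bulut, \emph{Blow-up criteria below scaling for defocusing energy-supercritical NLS and quantitative global scattering bounds}. arXiv:2001.05477.

\bibitem{CaW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}. Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem{CW} M. Christ and M. Weinstein, \emph{Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation}. J. Funct. Anal. \textbf{100} (1991), 87--109.

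\bibitem{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}. Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{CKSTT08} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}. Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}. J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{Dodson4} B. Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 139--180.

\bibitem{DMMZ} B. Dodson, C. Miao, J. Murphy, and J. Zheng, \emph{The defocusing quintic NLS in four space dimensions}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 759--787.

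\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}. S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}. Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}. Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM06} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}. Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KM10} C. E. Kenig and F. Merle, \emph{Scattering for $\dot H^{1/2}$ bounded solutions to the cubic, defocusing NLS in 3 dimensions}. Trans. Amer. Math. Soc. \textbf{362} (2010), 1937--1962.

\bibitem{KMV} R. Killip, J. Murphy, and M. Vi\c{s}an, \emph{Almost sure scattering for the energy-critical NLS with radial data below $H^1(\R^4)$}. Comm. Partial Differential Equations \textbf{44} (2019), 51--71.

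\bibitem{KVsuper} R. Killip and M. Vi\c{s}an, \emph{Energy-supercritical NLS: critical $\dot H^s$-bounds imply scattering}. Comm. Partial Differential Equations \textbf{35} (2010), 945--987.

\bibitem{KVfoc} R. Killip and M. Vi\c{s}an, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}. Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{LZ} C. Lu and J. Zheng, \emph{The radial defocusing energy-supercritical NLS in dimension four}. J. Differential Equations \textbf{262} (2017), 4390--4414.

\bibitem{MMZ} C. Miao, J. Murphy, and J. Zheng, \emph{The defocusing energy-supercritical NLS in four space dimensions}. J. Funct. Anal. \textbf{267} (2014), 1662--1724.

\bibitem{Mu} J. Murphy, \emph{Intercritical NLS: critical $\dot H^s$-bounds imply scattering}. SIAM J. Math. Anal. \textbf{46} (2014), 939--997.

\bibitem{RV} E. Ryckman and M. Vi\c{s}an, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}. Amer. J. Math. \textbf{129} (2007), 1--60.

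\bibitem{SSW} J. Shen, A. Soffer, and Y. Wu, \emph{Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases}. arXiv:2111.11935.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}. Preprint, arXiv:2609.30228.

\bibitem{TaoWM} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}. Internat. Math. Res. Notices (2001), 299--328.

\bibitem{TaoRad} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}. New York J. Math. \textbf{11} (2005), 57--80.

\bibitem{TaoNS} T. Tao, \emph{Quantitative bounds for critically bounded solutions to the Navier--Stokes equations}. arXiv:1908.04958.

\end{thebibliography}
\end{document}
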